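\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\struct}{\mathcal{S}}
\newcommand{\PW}{\mathcal{P}^{W}}
\newcommand{\Atom}{\mathit{Atom}}
\newcommand{\Code}{\mathit{Code}}
\newcommand{\Ind}{\mathit{Index}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the Colcombet--L\"oding theorem]
{Coding atoms by nodes:\\ a short proof of the Colcombet--L\"oding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
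Colcombet and L\"oding proved that when a finite sets interpretation
produces a powerset lattice from a tree, a formula of weak monadic
second-order logic maps the atoms of the lattice injectively to the nodes
of the tree. The formula depends on the interpretation only. We give a
short, self-contained proof of this theorem. It uses no automata, and it
treats finite and infinite trees by one and the same argument.
\end{abstract}
\maketitle

\section{Introduction}

A finite sets interpretation describes a structure inside another one by
formulas of weak monadic second-order (WMSO) logic, each new element being
a finite set of old elements. These interpretations were studied by
Colcombet and L\"oding~\cite{CL07}. Applied to the infinite unary and
binary trees, they yield the automatic and the tree-automatic structures,
respectively.

The main theorem of~\cite{CL07} limits what can be obtained from a tree in
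this way. If the result is the lattice of finite subsets of some set, then
its atoms, which are given as sets of nodes, can be definably renamed by
single nodes. Questions about finite sets interpretations thereby become
questions about ordinary WMSO-interpretations. This is how it is shown
in~\cite{CL07} that neither the free monoid on two letters nor the random
graph is finite sets interpretable in any tree.

To our knowledge, the long argument of~\cite[Section~6]{CL07} is the only
proof in the literature. The closest later results concern
reparameterizations, that is, definable maps with bounded fibres from
tuples of sets to tuples of points. They are due to Gallot, Lhote and
Nguyen for finite trees~\cite{GLN26} and to Rabinovich for countable
chains~\cite{Rab26}. The theorem considered here asks for an injection
into single nodes, on trees that may be infinite, and we do not use those
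results.

We give a much shorter proof of the full theorem. Its plan is that of
Colcombet and L\"oding. Each atom first receives a node, its index, in such
a way that no region of the tree receives too many atoms. The atoms are
then moved along a bounded flow, like cars looking for parking places. The
counting argument behind the first step and the queueing rule in the second
also come from~\cite{CL07}. Our contribution consists of two changes, which
remove the case distinctions from both steps.

The first change is the definition of the index. The ``important'' nodes of
an atom in~\cite{CL07} may form a finite path, a set that branches, or an
infinite branch, and the last case needs a theory of its own
\cite[Section~6.4]{CL07}. We replace them by \emph{heavy} nodes, which
always form a finite path. The index is the end of this path.

The second change is the construction of the flow.
In~\cite[Section~6.5]{CL07} it is built bottom-up on finite subtrees and
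top-down along infinite branches, with a separate estimate for each, and
cars left over at the root need further treatment. We obtain it at once, as
the pointwise maximum of a family of finitely supported functions. Since we
measure the boundary of a region by the edges that leave it, no car is left
over. That a cut condition yields a flow is classical~\cite{Gale57}; what
matters here is that the flow is definable.

Section~\ref{sec:def} fixes the terminology and proves the one fact about
WMSO that we need. Section~\ref{sec:statement} states the theorem, and
Section~\ref{sec:proof} proves it.

\section{Definitions and an elementary result}\label{sec:def}

This section introduces trees, logic and interpretations. Nothing in it is
new.

\subsection{Trees}

A \emph{tree} $t$ is a map from a non-empty prefix closed set
$T\subseteq\{0,1\}^*$ of \emph{nodes} to a fixed finite alphabet. The set
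$T$ may be finite or infinite. We regard $t$ as a structure with the two
child relations and one predicate for each letter. The root is $\eps$, the
prefix order is $\sqsubseteq$, and $T_x=\{y\in T: x\sqsubseteq y\}$. Each
node other than the root is joined to its parent by an \emph{edge}.

A \emph{side} is a set of the form $T_x$ or $T\setminus T_x$ with
$x\neq\eps$. Exactly one edge leaves a side. A \emph{zone} is a finite,
non-empty, connected set $Z$ of nodes, and $e(Z)$ is the number of edges
with exactly one end in $Z$. The complement of $Z$ is the disjoint union of
$e(Z)$ sides, namely
\begin{itemize}
\item $T_y$ for each node $y\notin Z$ whose parent is in $Z$, and
\item $T\setminus T_r$, where $r$ is the top node of $Z$, provided that
  $r\neq\eps$.
\end{itemize}
The \emph{trace} of a set $X$ on a side $P$ is $X\cap P$. For a family $\F$
of sets, $\tr(\F,P)$ is the number of distinct traces of its members
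on~$P$.

\subsection{Logic}

In WMSO, variables range over nodes and over finite sets of nodes. The
letters $U,V,W,X,Y$ always denote finite sets. The prefix order is
definable: $x\sqsubseteq y$ holds if every finite set that contains $y$ and
is closed under taking parents contains $x$. Hence the lexicographic order
on nodes is definable too. So is the linear order on finite sets in which
$X<Y$ if the lexicographically least node of their symmetric difference
lies in $X$. A map from nodes to a fixed finite set is called definable if
each of its fibres is.

Let $\varphi(X_1,\dots,X_k)$ be a formula and $P$ a side of $t$. Two
$k$-tuples $\bar U,\bar U'$ of finite subsets of $P$ are
\emph{$\varphi$-equivalent on $P$} if
\[
t\models\varphi(\bar U\cup\bar W)\iff t\models\varphi(\bar U'\cup\bar W)
\]
for every $k$-tuple $\bar W$ of finite subsets of $T\setminus P$, unions
being taken componentwise. The next lemma is a standard instance of the
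composition method (cf.~\cite{Shelah75}).

\begin{lemma}\label{lem:classes}
From a WMSO-formula $\varphi(X_1,\dots,X_k)$ one can compute a number $n$
such that $\varphi$-equivalence has at most $n$ classes on every side of
every tree.
\end{lemma}
\begin{proof}
Coding nodes by singletons, we may assume that all variables are set
variables and that the atomic formulas are ``$X\subseteq Y$'', ``all nodes
of $X$ have label $a$'' and ``some node of $X$ has its $i$-child in $Y$''.
We use induction on $\varphi$.

For an atomic formula, the class of $\bar U$ is determined by the truth
value of $\varphi(\bar U)$ and by which of the at most two sets involved
contain the end in $P$ of the edge leaving $P$. This gives at most $8$
classes. Negation does not change the equivalence, and for a conjunction
the bounds multiply. For $\exists V\,\psi(\bar X,V)$, split the witness
into its parts inside and outside $P$. This shows that the class of
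$\bar U$ is determined by the set of $\psi$-classes of the tuples
$(\bar U,V)$ with $V\subseteq P$. So a bound $n$ for $\psi$ gives the bound
$2^n$.
\end{proof}

\subsection{Interpretations}

A \emph{finite sets interpretation} $\I$ consists of a WMSO-formula
$\delta(X)$ and, for each relation symbol $R$ of the target signature, a
WMSO-formula $\phi_R(X_1,\dots,X_k)$, where $k$ is the arity of $R$. The
elements of $\I(t)$ are the finite sets of nodes satisfying $\delta$, and
$R$ is defined on them by $\phi_R$. A \emph{WMSO-interpretation} is defined
likewise, with nodes in place of finite sets as elements and free
variables.

\section{Powerset lattices interpreted in trees}\label{sec:statement}

A \emph{finite powerset lattice} is a structure isomorphic to the set of
finite subsets of some set $E$, ordered by inclusion; $E$ itself may be
infinite. Its \emph{atoms} are the elements corresponding to singletons.
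The main theorem of~\cite[Section~4.2]{CL07} is the following.

\begin{theorem}[Colcombet and L\"oding]\label{thm:main}
From a finite sets interpretation $\I=(\delta(X),\phi_\preceq(X,Y))$ one
can compute a WMSO-formula $\Code(X,x)$ with the following property. On
every tree $t$ such that $\I(t)$ is a finite powerset lattice, $\Code$
defines an injection from the atoms of $\I(t)$ to the nodes of~$t$.
\end{theorem}

We recall from~\cite{CL07} the form in which the theorem is usually
applied. For a structure $\struct$, let $\PW(\struct)$ be the lattice of
its finite subsets, with the relations of $\struct$ placed on the
singletons.

\begin{corollary}
For each finite sets interpretation $\I$ there is a WMSO-interpretation
$\I'$ such that $\I(t)\cong\PW(\struct)$ implies $\I'(t)\cong\struct$, for
all trees $t$ and structures $\struct$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to the order of $\I$. Take the image of
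$\Code$ as the universe, and transport the relations on atoms along
$\Code$.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

Subsection~\ref{sub:count} contains the only direct use of the lattice
structure, a counting lemma. From it we derive in
Subsection~\ref{sub:index} a definable index that puts few atoms in each
zone. Subsection~\ref{sub:flow} constructs a flow, and
Subsection~\ref{sub:park} moves the atoms along it to distinct nodes.

\subsection{The setting and a counting lemma}\label{sub:count}

Fix $\I$. Let the formula $\Atom(X)$ say that $X$ satisfies $\delta$ and
has exactly one element of the interpreted structure strictly below it. Let
$c\geq1$ be a bound given by Lemma~\ref{lem:classes} for both $\Atom$ and
$\phi_\preceq$, and put
\[
K=c\,(2c^2+1).
\]
From now on, $t$ is a tree such that $\I(t)$ is a finite powerset lattice.
\emph{Definable} means defined by a WMSO-formula that is computed from $\I$
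and does not depend on $t$. Taking joins in the lattice, we see that
\begin{equation}\label{eq:shatter}
\text{every finite set of atoms equals }
\{X\text{ an atom}: t\models\phi_\preceq(X,Y)\}\text{ for some }Y.
\end{equation}

\begin{lemma}[counting]\label{lem:count}
Let $T$ be the disjoint union of a finite set $Z$ and of sides
$P_1,\dots,P_m$. Every finite set $\F$ of atoms satisfies
\[
|\F|\leq|Z|+c\sum_{i=1}^m\tr(\F,P_i).
\]
\end{lemma}
\begin{proof}
The \emph{profile} of a finite set $Y$ consists of $Y\cap Z$ and, for each
$i$ and each trace $U$ of a member of $\F$ on $P_i$, the
$\phi_\preceq$-class of $(U,Y\cap P_i)$ on $P_i$. Writing
$s=\sum_i\tr(\F,P_i)$, there are at most $2^{|Z|}c^{s}\leq 2^{|Z|+cs}$
profiles.

Let $Y$ and $Y'$ have the same profile, and let $X\in\F$. We can turn $Y$
into $Y'$ by replacing $Y\cap P_i$ with $Y'\cap P_i$ for $i=1,\dots,m$ in
turn. No step changes the truth value of $\phi_\preceq(X,\cdot)$, because
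$(X\cap P_i,Y\cap P_i)$ and $(X\cap P_i,Y'\cap P_i)$ are equivalent on
$P_i$. Thus the profile of $Y$ determines the set
$\{X\in\F: t\models\phi_\preceq(X,Y)\}$. By~\eqref{eq:shatter}, all
$2^{|\F|}$ subsets of $\F$ are of this form.
\end{proof}

\subsection{Heavy nodes and indices}\label{sub:index}

For $x\neq\eps$, an \emph{$x$-class} is a class of $\Atom$-equivalence on
$T_x$. There are at most $c$ of them. An $x$-class is \emph{large} if it
has more than $2c$ members. A \emph{completion} of an $x$-class is a finite
set $W\subseteq T\setminus T_x$ such that $U\cup W$ is an atom for some,
and hence for every, member $U$ of the class.

\begin{lemma}\label{lem:large}
A large $x$-class has at most $2c$ completions.
\end{lemma}
\begin{proof}
Otherwise take $2c+1$ members and $2c+1$ completions. Their unions are
$(2c+1)^2$ distinct atoms, with $2c+1$ traces on each of the sides $T_x$
and $T\setminus T_x$. Lemma~\ref{lem:count} with $Z=\emptyset$ gives
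$(2c+1)^2\leq 2c(2c+1)$, which is false.
\end{proof}

\begin{definition}
A node $x$ is \emph{heavy} for an atom $X$ if $x=\eps$, or if $X\cap T_x$
is non-empty and belongs to a large $x$-class.
\end{definition}

\begin{lemma}\label{lem:path}
The heavy nodes for an atom $X$ form a finite path starting at the root.
\end{lemma}
\begin{proof}
There are finitely many of them, since each one other than the root is a
prefix of a node of~$X$.

They are closed under prefixes. Indeed, let $x$ be heavy, let
$\eps\neq z\sqsubseteq x$, and put $V=X\cap(T_z\setminus T_x)$. If $U$ is
in the $x$-class of $X\cap T_x$, then $U\cup V$ is in the $z$-class of
$X\cap T_z$, because $V\cup W$ avoids $T_x$ whenever $W$ avoids $T_z$. So
this $z$-class is large. As $X\cap T_z$ is non-empty, $z$ is heavy.

Finally, suppose that $x$ and $y$ are heavy and incomparable. As $U$ ranges
over the $y$-class of $X\cap T_y$, the sets $(X\setminus T_y)\cup U$ are
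more than $2c$ distinct atoms, all of which agree with $X$ on $T_x$. Their
parts outside $T_x$ are distinct completions of the large $x$-class of
$X\cap T_x$. This contradicts Lemma~\ref{lem:large}.
\end{proof}

We let $\Ind(X)$ be the last node of this path. This map is definable: the
definition of $\Atom$-equivalence on $T_x$ quantifies over finite sets
only, and largeness is expressed by $2c+1$ existential quantifiers.

\begin{lemma}[sparsity]\label{lem:sparse}
For every zone $Z$, at most $|Z|+K\,e(Z)$ atoms have their index in~$Z$.
\end{lemma}
\begin{proof}
Let $\F$ be a finite set of such atoms. By Lemma~\ref{lem:count}, it
suffices to show $\tr(\F,P)\leq 2c^2+1$ for each of the $e(Z)$ sides $P$
that make up $T\setminus Z$. Let $X\in\F$.

If $P=T_y$, then $\Ind(X)\notin T_y$, so $y$ is not heavy for $X$. Hence
$X\cap P$ is empty or belongs to a $y$-class with at most $2c$ members.
This leaves at most $1+c\cdot2c$ possibilities.

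If $P=T\setminus T_r$, then $\eps\neq r\sqsubseteq\Ind(X)$, so $r$ is heavy
for $X$. Hence $X\cap P$ is a completion of a large $r$-class. By
Lemma~\ref{lem:large}, this leaves at most $c\cdot 2c$ possibilities.
\end{proof}

\subsection{The flow}\label{sub:flow}

Let $D(x)$ be the number of atoms of index $x$. Lemma~\ref{lem:sparse} with
$Z=\{x\}$ gives $D(x)\leq 3K+1$, so $D$ is definable. In the next lemma,
$f(x)$ should be read as the number of atoms that will move from $x$ to its
parent, a negative value standing for the opposite direction.

\begin{lemma}[flow]\label{lem:flow}
There is a definable map $f:T\to\{-K,\dots,K\}$ such that $f(\eps)=0$ and,
for every node~$x$,
\begin{equation}\label{eq:flow}
f(x)\geq D(x)-1+\sum_{y\text{ child of }x}f(y).
\end{equation}
\end{lemma}
\begin{proof}
A \emph{request} is a map $h$ from $T$ to the integers $\geq -K$ whose
\emph{support} $\{x: h(x)>-K\}$ is finite, and such that
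\begin{equation}\label{eq:request}
h(x)\leq D(x)-1+\sum_{y\text{ child of }x}h(y)
\qquad\text{for all $x$ in the support.}
\end{equation}
The constant map $-K$ is a request, and so is the pointwise maximum of two
requests.

We first bound a request $h$. Let $x$ be in its support, and let $Z$ be the
zone of all nodes that can be reached from $x$ by going down inside the
support. Let $m$ be the number of nodes outside $Z$ whose parent is in $Z$;
at these nodes $h$ equals $-K$. Summing~\eqref{eq:request} over $Z$, the
values of $h$ on $Z\setminus\{x\}$ cancel, and Lemma~\ref{lem:sparse} gives
\[
h(x)\leq\sum_{z\in Z}D(z)-|Z|-Km\leq K\,(e(Z)-m).
\]
Here $e(Z)-m$ is $0$ if $x=\eps$, and $1$ otherwise. Thus every request
satisfies $h\leq K$ and $h(\eps)\leq0$.

Let $g(x)$ be the maximum of $h(x)$ over all requests $h$. The map $g$ is
definable, because a request is given by the $2K$ finite sets $h^{-1}(j)$
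with $-K<j\leq K$, and~\eqref{eq:request} is a finite case distinction on
the values of $D$ and $h$.

We claim that $g$ satisfies~\eqref{eq:flow} at every node $x$. Taking the
maximum of at most three requests, we find a request $h$ that agrees with
$g$ on $x$ and on its children. If~\eqref{eq:flow} failed for $g$ at $x$,
then raising $h(x)$ by one would give a request again: the
inequality~\eqref{eq:request} would hold at $x$, and elsewhere its right
side could only grow. This contradicts the definition of $g(x)$.

Since $g(\eps)\leq0$, raising the value at the root to $0$
preserves~\eqref{eq:flow}. This gives $f$.
\end{proof}

\subsection{Parking the atoms: proof of Theorem~\ref{thm:main}}
\label{sub:park}

Let $f$ be the map of Lemma~\ref{lem:flow}. For each node $x$, the pair
$(x,0)$ is called a \emph{place}, and the pairs $(x,j)$ with
$1\leq j\leq|f(x)|$ are called \emph{lanes}. If $f(x)>0$, these lanes go
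\emph{up}, from $x$ to its parent. If $f(x)<0$, they go \emph{down}, from
the parent to $x$. At each node $x$ we form two lists:
\begin{itemize}
\item the \emph{arrivals} are the lanes going to $x$, followed by the atoms
  of index $x$;
\item the \emph{departures} are the place $(x,0)$, followed by the lanes
  going from $x$.
\end{itemize}
Atoms are listed according to $<$. In both lists, lanes of the form $(x,j)$
come first, then those of the form $(x0,j)$, then those of the form
$(x1,j)$, each group by increasing $j$.

The number of arrivals at $x$ minus the number of departures is
\[
D(x)-1-f(x)+\sum_{y\text{ child of }x}f(y),
\]
which is at most $0$ by~\eqref{eq:flow}. So we can define a map $\nxt$ that
sends the $i$th arrival at each node to the $i$th departure at that node.
Each atom and each lane occurs exactly once as an arrival, and each place
and each lane exactly once as a departure. Hence $\nxt$ is an injection
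from atoms and lanes to places and lanes. The \emph{route} of an atom $X$
is the sequence $\nxt(X),\nxt^2(X),\dots$, which stops when it reaches a
place. Three facts complete the proof.

\medskip\noindent\emph{Every route reaches a place.}
Each lane of a route starts where the previous one ends, so a route cannot
go up forever. It therefore reaches a place or a lane $(x,j)$ that goes
down. In the second case $f(x)<0$, so $(x,j)$ is the $j$th arrival at $x$,
and all lanes going from $x$ go down. The next term of the route is the
$j$th departure at $x$. It is either the place $(x,0)$ or a lane $(y,j')$
that goes down. Such a lane is preceded among the departures by
$(x,0),(y,1),\dots,(y,j'-1)$, so $j'<j$. By induction on $j$, the route
reaches a place.

\medskip\noindent\emph{Distinct atoms reach distinct places.}
This is the argument familiar from the Cantor--Bernstein theorem. Suppose
that $\nxt^m(X)=\nxt^n(X')$ with $m\leq n$. By injectivity,
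$X=\nxt^{n-m}(X')$. No atom is a value of $\nxt$, so $n=m$ and $X=X'$.

\medskip\noindent\emph{The place reached is definable.}
The position of an atom among the atoms with the same index is at most
$3K+1$, and is therefore definable. The positions in the two lists at $x$
depend only on $D(x)$ and on the values of $f$ at $x$ and at its children.
So for $0\leq i,j\leq K$ the relations $\nxt(X)=(y,j)$ and
$\nxt(x,i)=(y,j)$ are definable by a finite case distinction. A finite set
$R\subseteq T\times\{0,\dots,K\}$ is given by $K+1$ finite sets of nodes.
Hence the following is a WMSO-formula:
\[
\Code(X,x):=\Atom(X)\wedge\forall R\,\Bigl[\bigl(\nxt(X)\in R\;\wedge\;
\forall\,\text{lanes }\ell\in R\ \ \nxt(\ell)\in R\bigr)
\rightarrow(x,0)\in R\Bigr].
\]
As the route of $X$ is finite, its terms form the least set $R$ satisfying
the premise. Thus $\Code(X,x)$ holds exactly when $X$ is an atom whose
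route ends in $(x,0)$. By the first two facts, $\Code$ defines an injection
from atoms to nodes. It was computed from $\I$ alone. \qed

\begin{remark}
The proof uses nothing about the lattice except~\eqref{eq:shatter}. It thus
applies to any definable family of finite sets for which some
WMSO-formula, in the role of $\phi_\preceq$, satisfies~\eqref{eq:shatter}.
This condition is also necessary: if the family has a definable injection
into the nodes, then the formula ``the image of $X$ belongs to $Y$''
satisfies~\eqref{eq:shatter}.
\end{remark}

\end{document}
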